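\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bF}{\mathbf F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\tr}{\operatorname{Tr}}

\begin{document}

\title{On monotone stochastic flows and\\ rough partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the spatially homogeneous stochastic PDEs of Lions and Souganidis by their order structure. A continuous monotone flow with stationary independent increments, commuting with translations and constants, solves such an equation if its mean has a local generator and its action on linear functions is $C^2$ in the slope. In particular, its noise is Gaussian and of first order. For general signals the noise need not be of first order: we prove well-posedness, and convergence of splitting, for degenerate nonconvex equations in which a signal of infinite variation acts on the Hessian.
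\end{abstract}

\section{Introduction}

This article concerns the scope of pathwise viscosity theory. In the spatially homogeneous case, the rough partial differential equations (RPDEs) of that theory read
\begin{equation}\label{LS}
du=F(Du,D^2u)\,d\xi+\sum_iH_i(Du)\,dz^i\quad\text{on }(0,T]\times\R^d .
\end{equation}
Here $F$ is degenerate elliptic (nondecreasing in the matrix variable), $\xi$ is increasing and $z$ is continuous. The signal $z$ may be very rough, but it acts only on the gradient. The Hessian sees a single clock $\xi$ of bounded variation. This division underlies the theory of Lions and Souganidis \cite{LS1,LS2,So} and its extensions to $x$-dependent noise \cite{CFO,FGLS}. Friz and Oberhauser \cite{FO} motivate the restriction on $\xi$ by the backward heat equation, and deduce convergence of the splitting-up method from continuity in $(\xi,z)$.

We ask whether the form \eqref{LS} is forced by the maximum principle. There are two answers.

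\emph{For white noise it is forced.} Let $S_{s,t}$ be a continuous random flow of order preserving maps on Lipschitz functions, with stationary independent increments, commuting with translations and constants. Suppose that $W_t(p)=S_{0,t}[x\mapsto p\cdot x](0)$ is a continuous path of $C^2$ functions of $p$, and that the \emph{mean} has a local generator:
\[
h^{-1}\big(\E S_{0,h}\phi-\phi\big)\to G(D\phi,D^2\phi).
\]
Our main result, Theorem \ref{main}, says that $S$ is then the solution flow of \eqref{LS} with $\xi_t=t$ and Brownian $z$. The converse holds too. Nothing is assumed about the fluctuations of $S_{0,h}\phi$ for non-affine $\phi$, not even a second moment. Stochastic parabolicity is part of the conclusion.

\emph{For general signals it is not.} Theorems \ref{comp}, \ref{wp} and \ref{split} give comparison, existence, stability and convergence of splitting for
\begin{equation}\label{RPDE}
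du=\bF(dt;Du,D^2u),
\end{equation}
where the time increments of $\bF$ are degenerate elliptic, but each slope may run on its own clock. The second order part can then have infinite variation. As an application, a sufficiently rough random tilt makes degenerate equations well posed even when $F$ is only measurable, or a measure, in the gradient variable.

Theorem \ref{main} is a stochastic counterpart of the description of deterministic monotone semigroups by Alvarez, Guichard, Lions and Morel \cite{AGLM}; see also \cite{BS,Bi}. It is also an analogue, for nonlinear irreversible operators, of the description of Brownian flows of diffeomorphisms \cite{Bax,Ku}. The deterministic argument does not carry over, because $\E S_{0,h}$ is not a semigroup and contact points are correlated with the noise. We replace it by an $L^1$ argument of Alexandrov--Bakelman--Pucci type, followed by differentiation at almost every point.

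Equation \eqref{RPDE} lies outside the theory with $L^1$ time dependence \cite{Nu,Ba}, which uses one clock for all slopes. The idea of averaging a singular coefficient along an irregular path is taken from \cite{CG}. It was applied to diffusion coefficients of SDEs in \cite{BH}; see \cite{BCLL} for Young parabolic equations and martingale problems. For \eqref{LS} itself, convergence of splitting is known \cite{FO,GG,Se}, and we use the time change of \cite{GK,FO}. To our knowledge the characterization, and the well-posedness of \eqref{RPDE}, are new. Translation invariance is essential in both proofs, so the $x$-dependent noise of \cite{FO} is not covered.

\subsection{Some tools from viscosity theory}

We write $K_{s,t}=K_t-K_s$ and $\ell_p(x)=p\cdot x$. Balls $B_R$ are closed, and the space $\mathbb S^d$ of symmetric matrices carries the operator norm. Let $\cH$ be the space of continuous paths $K:[0,T]\to C^2_{\rm loc}(\R^d)$ with $K_0=0$. Its elements are functions of the slope, and only bounded sets of slopes will matter. We multiply them by a cutoff whenever global bounds are needed, and write $\|\cdot\|$ for the $C^2_b$ norm.

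If $\phi,k\in C^2$ and $\|D^2k\|_\infty\|D^2\phi\|_\infty\le\frac12$, the method of characteristics defines $\cC[k]\phi\in C^2$ by
\begin{equation}\label{C1}
\cC[k]\phi\,\big(x-Dk(p)\big)=\phi(x)+k(p)-p\cdot Dk(p),\qquad p=D\phi(x).
\end{equation}
At this point its gradient is $p$ and its Hessian is $D^2\phi\,(I-D^2k\,D^2\phi)^{-1}$. The map $\cC[k]$ is order preserving. Whenever all terms are defined,
\begin{equation}\label{C2}
\cC[k']\,\cC[k]=\cC[k+k'],\qquad
\partial_\theta\,\cC[k+\theta k']\phi=k'\big(D\,\cC[k+\theta k']\phi\big).
\end{equation}

The next lemma combines Krylov's parabolic version of Alexandrov's theorem \cite[Appendix 2]{Kr} with Jensen's lemma \cite{CIL}. A proof is in the appendix. We denote by $\partial_pQ$ the parabolic boundary of a cylinder $Q=[t_1,t_2]\times B$.

\begin{lemma}\label{AJ}
Let $Z$ be bounded on $Q$. Assume that $Z(t,\cdot)+C|\cdot|^2$ is continuous and convex, and that $Z(t,x)-Ct$ is nonincreasing in $t$.
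\begin{enumerate}
\item[(i)] At almost every $(t,x)$ there is an expansion
\[
Z(t+h,x+v)=Z+h\,\partial_tZ+DZ\cdot v+\tfrac12v\cdot D^2Z\,v+o(|h|+|v|^2).
\]
\item[(ii)] Suppose that $\max Z(t_2,\cdot)>\sup_{\partial_pQ}Z$, and let $\delta>0$. Outside any given null set there is a point of expansion with $\partial_tZ>0$, $|DZ|\le\delta$ and $D^2Z\le0$.
\end{enumerate}
\end{lemma}

\section{Two examples}

The following examples illustrate the two answers. They are not used in the proofs.

\subsection{Linear flows}

Let $S_{s,t}f=\int f(\cdot+y)\,\mu_{s,t}(dy)$, where the random probability measures $\mu_{s,t}$ form a convolution flow with stationary independent increments. Suppose that their mean and covariance are continuous in time. Both are additive. The mean is therefore a Brownian motion with drift. The covariance is a continuous \emph{increasing} L\'evy process, so it is deterministic.

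For a nonlinear flow, the mean is replaced by $DW_t(p)$, which is still additive. The covariance is replaced by the response of $S$ to bending a plane. This response is nonnegative, but it is not additive and it depends on the slope. A solution might select those slopes at which it is unusually large. This is the main difficulty in Theorem \ref{main}.

\subsection{A rough signal in front of the Hessian}

Consider the one-dimensional total variation flow with a random tilt,
\[
du=(\operatorname{sign}u_x)_x\,dt+x\,dz .
\]
Formally, $v=u-xz_t$ solves $\partial_tv=2\delta_0(v_x+z_t)v_{xx}$. If $z$ has an occupation density $\varrho\in\cH$, this is \eqref{RPDE} with $\bF_t(p,X)=2\varrho_t(-p)X$. The increments are elliptic. However, along partitions of vanishing mesh,
\[
\sum_k\sup_p\varrho_{t_k,t_{k+1}}(p)\ \ge\ \frac{T}{\max_k\operatorname{osc}_{[t_k,t_{k+1}]}z}\ \to\ \infty .
\]
Moreover, the measures $\varrho(dt,p)$ live on the disjoint level sets of $z$, so they cannot all have densities with respect to one clock $\xi$. The equation is nevertheless well posed, by Proposition \ref{tilt}.

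\section{Rough partial differential equations}

\subsection{The space of elliptic drivers}

A \emph{clock} is an $L\in\cH$ with $L_{s,t}\ge0$ for $s\le t$.

\begin{definition}
An \emph{elliptic driver} is a continuous function $\bF:[0,T]\times\R^d\times\mathbb S^d\to\R$ with $\bF_0=0$ and the following properties. For $s\le t$, the map $X\mapsto\bF_{s,t}(p,X)$ is nondecreasing. For every $R$ there are a clock $L$ and a modulus $\omega$ such that
\begin{equation}\label{D1}
|\bF_{s,t}(p,X)-\bF_{s,t}(p,Y)|\le\omega(|X-Y|)\,L_{s,t}(p)\qquad(s\le t,\ |p|,|X|,|Y|\le R),
\end{equation}
and such that for each $|X|\le R$ and $\eps>0$ there is $K\in\cH$ with
\begin{equation}\label{D2}
|\bF_{s,t}(p,X)-K_{s,t}(p)|\le\eps L_{s,t}(p)\qquad(s\le t,\ |p|\le R).
\end{equation}
We write $\bF^n\to\bF$ if for all $R$ and $X$ there are $E^{n,\pm}\to0$ in $\cH$ with
\[
E^{n,-}_{s,t}\le(\bF^n-\bF)_{s,t}(\cdot,X)\le E^{n,+}_{s,t}\quad\text{on }B_R,\text{ for all }s\le t.
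\]
\end{definition}

Sums of elliptic drivers are elliptic drivers. Equation \eqref{LS}, with $F$ continuous and $H_i\in C^2$, corresponds to $\bF=\xi F+\sum z^iH_i$ and $L=\xi$.

\begin{lemma}\label{approx}
Let $I_n$ be either piecewise linear interpolation along partitions of vanishing mesh, or composition with continuous nondecreasing surjections of $[0,T]$ that converge uniformly to the identity. Then $I_n\bF$ is an elliptic driver, and $I_n\bF\to\bF$.
\end{lemma}

\begin{proof}
The maps $I_n$ are linear, preserve nondecreasing paths, and converge pointwise to the identity on $\cH$. Thus $I_n\bF$ is a driver with clock $I_nL$. By \eqref{D2}, the increments of $(I_n\bF-\bF)(\cdot,X)$ lie between those of $I_nK-K\pm\eps(I_nL+L)$. Let $\eps=\eps_n\to0$ slowly.
\end{proof}

\subsection{Rough viscosity solutions}

All sub- and supersolutions are assumed to be continuous, and Lipschitz in $x$ uniformly in $t$. We say that $K\in\cH$ \emph{dominates} $\bF(\cdot,X)$ if $\bF_{s,t}(\cdot,X)\le K_{s,t}$ for $s\le t$. By \eqref{D2}, such a $K$ exists on every ball. A \emph{past maximum} at $(t_0,x_0)$, $t_0>0$, is a local maximum relative to $\{t\le t_0\}$. As in \cite{LS1}, test functions are transported along characteristics.

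\begin{definition}\label{def}
A function $u$ is a subsolution of \eqref{RPDE} if the following holds. Let $\phi\in C^2$ have bounded Hessian and let $X>D^2\phi(x_0)$. Let $K$ dominate $\bF(\cdot,X)$ for slopes near $D\phi(x_0)$ and times in a left neighbourhood of $t_0$. If
\[
u(t,x)-\cC[-K_{t,t_0}]\phi(x)-at
\]
has a past maximum at $(t_0,x_0)$, then $a\le0$. Supersolutions are defined symmetrically, and a solution is both.
\end{definition}

\begin{lemma}\label{basic}
Let $u$ be an $R$-Lipschitz subsolution, and let $\Phi_t=\cC[K_{s,t}]\phi$ be defined for $t\in[s,s']$.
\begin{enumerate}
\item[(i)] Suppose that $D^2\Phi<X$ on $Q=[s,s']\times B$ and that $K$ dominates $\bF(\cdot,X)$ near $D\Phi(Q)$. Then $\max_Q(u-\Phi)=\max_{\partial_pQ}(u-\Phi)$.
\item[(ii)] Suppose that $\phi=\frac\lambda2|\cdot-y|^2$ and that $K$ dominates $\bF(\cdot,3\lambda I)$ on $B_{R+1}$. Then $\sup(u_t-\Phi_t)\le\sup(u_s-\phi)$, and consequently
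\begin{equation}\label{modulus}
u_t(y)\le u_s(y)+R^2/(2\lambda)+\|K_{s,t}\|.
\end{equation}
\item[(iii)] The sup-convolutions $\sup_x(u(t,x)-\Lambda|x-y|^2)$ are subsolutions.
\item[(iv)] If $\bF^n\to\bF$, then a locally uniform limit of $R$-Lipschitz subsolutions for $\bF^n$ is a subsolution for $\bF$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) or the first claim of (ii) failed, then $u-\Phi-at$ would have a past maximum for some $a>0$. In (ii) we have $|D\Phi|\le R$ and $D^2\Phi\le2\lambda I$ at that point. In both cases this contradicts the definition. Estimate \eqref{modulus} follows from \eqref{C2} and $u_s\le u_s(y)+R^2/(2\lambda)+\phi$.

For (iii), a test function that touches the supremum also touches a translate of $u$.

For (iv), suppose that there is a past maximum with $a>0$. Replacing $a$ by $a/2$ and adding a small multiple of $|\cdot-x_0|^2$ to $\phi$ makes it strict. Now $K+E^{n,+}$ dominates $\bF^n(\cdot,X)$, and the corresponding test functions converge locally together with two derivatives. This produces nearby past maxima for the approximations, a contradiction.
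\end{proof}

By \eqref{modulus} and its counterpart for supersolutions, solutions are uniformly continuous.

\subsection{Comparison}

\begin{theorem}\label{comp}
Let $\bF$ be an elliptic driver. Let $u$ be a uniformly continuous subsolution and $v$ a uniformly continuous supersolution. If $u_0\le v_0$, then $u\le v$.
\end{theorem}

The usual proof compares the equation at two nearby slopes. Here their clocks may be mutually singular. We therefore first blow up a contact point, measuring time by the clock of its own slope. In the limit all slopes share one clock.

\begin{proof}
\emph{Step 1: doubling the variables.} Let $u$ and $v$ be $R_0$-Lipschitz and fix $\lambda\ge1$. Take $L$ and $\omega$ for $R=3R_0+50\lambda$. After cutting off $L$ and adding $t$, we have $L_{s,t}\ge t-s$. By \eqref{D1} and \eqref{D2} there are $K^0\in\cH$ and $C_0$ with
\begin{equation}\label{K0}
|\bF_{s,t}(q,X)-K^0_{s,t}(q)|\le C_0L_{s,t}(q)\qquad(|q|,|X|\le R).
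\end{equation}
For small $\kappa>0$, the function $\Psi_t=\cC[\kappa L_t](\frac\lambda2|\cdot|^2)$ is defined on $[0,T]$, and $D^2\Psi\le2\lambda I$. It suffices to show that
\[
m:=\sup\big(u(t,x)-v(t,y)-\Psi_t(x-y)\big)\le R_0^2/(2\lambda),
\]
and then to let $\kappa\to0$ and $\lambda\to\infty$.

Suppose that this fails. By uniform continuity, $m<\infty$. Translate $u$ and $v$ along a maximizing sequence, subtract a common constant, and pass to a limit using Lemma \ref{basic}(iv). We may thus assume that $m$ is attained at some $(t_0,x_0,y_0)$. Necessarily $t_0>0$, and $p=D\Psi_{t_0}(x_0-y_0)$ satisfies $|p|\le R_0$.

Put $\gamma_t=DK^0_{t,t_0}(p)$ and replace $u$ by
\[
u(t,x_0+x+\gamma_t)-p\cdot(x+\gamma_t)+K^0_{t,t_0}(p)-u(t_0,x_0).
\]
Do the same for $v$, with $y_0$ in place of $x_0$. By \eqref{C1}, we obtain a sub- and a supersolution for the driver $\bF_t(p+q,X)-K^0_t(p)-q\cdot DK^0_t(p)$. We recentre $L$, $K^0$ and $\Psi$ accordingly and keep the notation. Now
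\[
u(t,x)-v(t,y)\le\Psi_t(x-y),\qquad u(t_0,0)=v(t_0,0)=0,
\]
and both $\Psi_{t_0}$ and $K^0_t$ vanish at the origin together with their gradients. The functions $u,v$ are $2R_0$-Lipschitz, and the bounds on the driver hold on $B_{2R_0+1}$.

\emph{Step 2: blow-up.} For small $r$ and $\tau\in[-1,0]$, define $t_r(\tau)$ by $L_{t_r(\tau),t_0}(0)=-r^2\tau$. Then $t_0-t_r(\tau)\le r^2$. Rescale functions and paths by
\[
u^r(\tau,x)=r^{-2}u(t_r(\tau),rx),\qquad K^r_{\sigma,\tau}(q)=r^{-2}K_{t_r(\sigma),t_r(\tau)}(rq).
\]
This scaling commutes with $\cC$. All limits below are as $r\to0$, uniformly in $\sigma\le\tau$.

By \eqref{D1} and \eqref{K0}, along a subsequence $\bF^r_{\sigma,\tau}(0,X)\to g_{\sigma,\tau}(X)$ for $|X|\le R$. The limit $g$ is Lipschitz in time, its increments are nondecreasing in $X$, and
\begin{equation}\label{g}
|g_{\sigma,\tau}(X)-g_{\sigma,\tau}(Y)|\le\omega(|X-Y|)(\tau-\sigma).
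\end{equation}

For every $K\in\cH$ we have $\|D^2K^r_{\sigma,\tau}\|_\infty\to0$. In particular $(K^0)^r\to0$ locally uniformly. We next use the observation behind Glaeser's inequality: if $\|D^2k^r\|_\infty\to0$ and $k^r-k^r(0)\ge-C-o(1)$ on every ball, with the same $C$, then $Dk^r(0)\to0$. Indeed, Taylor's formula gives $N|Dk^r(0)|\le C+o(1)$ for every $N$.

Since $L^r\ge0$ and $L^r_{\sigma,\tau}(0)=\tau-\sigma$, it follows that $L^r_{\sigma,\tau}\to\tau-\sigma$ locally uniformly. If $K$ is as in \eqref{D2}, then \eqref{K0} gives $|K^r|\le C_0+\eps+o(1)$ on every ball. Hence $K^r-K^r(0)\to0$ in $C^2_{\rm loc}$.

Apply Lemma \ref{basic}(i) with $K+\eps L$, use \eqref{C2}, and recall that $\eps$ is arbitrary. For every subsolution $w$, every cylinder $Q$, and every quadratic polynomial $\phi$ with $D^2\phi<X$, $|X|\le R$, we get
\begin{equation}\label{AMP}
\max_Q\big(w^r-\phi-g_\tau(X)\big)\le\max_{\partial_pQ}\big(w^r-\phi-g_\tau(X)\big)+o(1).
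\end{equation}
Likewise, apply Lemma \ref{basic}(ii) with $K^0+C_0L$. For $\Lambda\in\{4\lambda,8\lambda\}$ and bounded $x,y$, this gives
\begin{equation}\label{bar}
u^r(\tau,x)-\Lambda|x-y|^2\le\sup\big(u^r(\sigma,\cdot)-\Lambda|\cdot-y|^2\big)+C_0(\tau-\sigma)+o(1).
\end{equation}
Symmetric statements hold for supersolutions. Finally, by \eqref{C1}, $\Psi^r_\tau$ has a critical point at $\kappa DL^r_{\tau,0}(0)=o(1)$, with value $\kappa\tau$. Therefore, uniformly in $x,y\in\R^d$,
\begin{equation}\label{dbl}
u^r(\tau,x)-v^r(\tau,y)\le\kappa\tau+2\lambda|x-y|^2+o(1).
\end{equation}

\emph{Step 3: compactness.} Use \eqref{bar} with final time $0$ and $x=y=0$, then \eqref{dbl}, and then the analogue of \eqref{bar} for $v$. Up to $o(1)$, we obtain
\[
-C_0\le\sup\big(u^r_\tau-4\lambda|\cdot|^2\big)\le\inf\big(v^r_\tau+4\lambda|\cdot|^2\big)\le C_0 .
\]
Set
\[
U^r(\tau,y)=\sup_x\big(u^r(\tau,x)-8\lambda|x-y|^2\big),\qquad
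V^r(\tau,y)=\inf_x\big(v^r(\tau,x)+8\lambda|x-y|^2\big).
\]
We have $u^r\le C+4\lambda|x|^2$, and $U^r(\tau,0)\ge-C$ by \eqref{bar}. So $U^r$ and its maximizers are locally bounded, and \eqref{bar} yields, locally uniformly,
\begin{equation}\label{mono}
U^r(\tau,y)\le U^r(\sigma,y)+C_0(\tau-\sigma)+o(1).
\end{equation}
Also $D^2U^r\ge-16\lambda I$. By Helly's selection argument, a subsequence of $U^r$ converges for every $\tau$, locally uniformly in $y$. The same holds for $V^r$. Call the limits $U$ and $V$. Lemma \ref{AJ} applies to $U$ and $-V$, and
\[
U-V\le\kappa\tau,\qquad (U-V)(0,0)=0 .
\]

\emph{Step 4: the limit equation.} Let $(\tau_0,\bar y)$ be a point of expansion of $U$ at which all $g(X)$, $X$ rational, are differentiable. We claim that
\begin{equation}\label{ae}
\partial_\tau U\le\dot g_{\tau_0}(X)\quad\text{for all rational }X>D^2U,\ |X|\le R.
\end{equation}
Otherwise, choose a quadratic $\phi$ with $D\phi(\bar y)=DU$ and $D^2U<D^2\phi<X$. Let $Q=[\tau_0-\rho^2,\tau_0]\times B_\rho(\bar y)$ with $\rho$ small. On $\partial_pQ$, the function $U-\phi-g(X)$ lies at least $c\rho^2$ below its value at $(\tau_0,\bar y)$. By \eqref{mono} and convergence at finitely many times, the same holds for $U^r$, with $c/2$ in place of $c$. This contradicts \eqref{AMP}, which applies by Lemma \ref{basic}(iii). The reverse form of \eqref{ae} holds for $V$.

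For $\eta\in(0,1)$, apply Lemma \ref{AJ}(ii) to $U-V-\eta|y|^2-\kappa\tau/2$ on $[-1,0]\times B_1$. We find a point at which both forms of \eqref{ae} hold and
\[
\partial_\tau U-\partial_\tau V>\kappa/2,\qquad-16\lambda I\le D^2U\le D^2V+2\eta I\le(16\lambda+2)I .
\]
Choose rational $X>D^2U$ and $Y<D^2V$ with $X\le Y+3\eta I$. Then \eqref{g} gives $\kappa/2\le\omega(3\eta)$, which is false for small $\eta$.
\end{proof}

\section{Stability and splitting of RPDEs}

\subsection{Existence and stability}

Let $\Lip$ be the space of Lipschitz functions on $\R^d$, and let $\Lip_R$ consist of those with constant at most $R$.

\begin{theorem}\label{wp}
For every elliptic driver and every $f\in\Lip_R$, equation \eqref{RPDE} has a unique solution $u_t=S^{\bF}_{s,t}f$ with $u_s=f$, and $u_t\in\Lip_R$. If $\bF^n\to\bF$ and $f_n\to f$ locally uniformly within $\Lip_R$, then the solutions converge locally uniformly. Moreover,
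\begin{equation}\label{norm}
\sup_{f\in\Lip_R}\ \sup_{t\le T}\ \big\|S^{\bF^n}_{0,t}f-S^{\bF}_{0,t}f\big\|_\infty\to0 .
\end{equation}
\end{theorem}

\begin{proof}
Theorem \ref{comp} and translation invariance give uniqueness and the Lipschitz bound. If $\bF^n\to\bF$, then \eqref{modulus} with $K+E^{n,+}$, and its counterpart from below, show that the solutions are equicontinuous. Lemma \ref{basic}(iv) identifies every limit point.

By Lemma \ref{approx}, it is therefore enough to prove existence for piecewise linear drivers. On each piece the equation is $\partial_tu=F(Du,D^2u)$ with $F$ continuous and elliptic. It has an $R$-Lipschitz viscosity solution \cite{CIL,GGIS}. In the situation of Definition \ref{def}, put $p=D\phi(x_0)$. Near $(t_0,x_0)$, \eqref{C2} gives
\begin{equation}\label{classical}
\cC[-K_{t,t_0}]\phi\le\phi-(t_0-t)\big(F(p,X)-o(1)\big).
\end{equation}
The usual viscosity inequality then yields $a+F(p,X)\le F(p,D^2\phi(x_0))$, so $a\le0$.

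If \eqref{norm} failed along $f_n$ and $(t_n,x_n)$, we could normalize to $x_n=0$ and $f_n(0)=0$, and extract a limit $f$. Both sequences of solutions would then converge locally uniformly to $S^{\bF}f$, a contradiction.
\end{proof}

For \eqref{LS}, our solution is thus the limit under smooth approximation of the signal. It therefore agrees with that of Lions and Souganidis.

\subsection{The splitting theorem}

\begin{theorem}\label{split}
Let $\bF=\bF^1+\dots+\bF^m$ be a sum of elliptic drivers. For a partition $(t_k)$ of $[0,T]$, define
\[
u^{\rm Split}_0=f,\qquad u^{\rm Split}_{t_{k+1}}=S^{\bF^m}_{t_k,t_{k+1}}\circ\dots\circ S^{\bF^1}_{t_k,t_{k+1}}\,u^{\rm Split}_{t_k}.
\]
Then $\max_k\|u^{\rm Split}_{t_k}-S^{\bF}_{0,t_k}f\|_\infty\to0$ as the mesh tends to zero, uniformly in $f\in\Lip_R$.
\end{theorem}

\begin{proof}
Divide each cell into $m$ equal parts. Let the time change $a_i$ cross the whole cell linearly during the $i$th part and be constant otherwise. At partition points, $u^{\rm Split}$ is the solution for the driver $\sum_i\bF^i\circ a_i$. Apply Lemma \ref{approx} and \eqref{norm}.
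\end{proof}

\subsection{Examples of elliptic drivers}

The substitution $v=u-x\cdot z_t$ turns $du=F(Du,D^2u)\,dt+x\cdot dz$ into \eqref{RPDE} with
\begin{equation}\label{avg}
\bF_t(p,X)=\int_0^tF(p+z_s,X)\,ds,
\end{equation}
understood as a distribution in $p$.

\begin{proposition}\label{tilt}
Let $z$ be a fractional Brownian motion in $\R^d$ with Hurst index $H$. Assume one of the following.
\begin{enumerate}
\item[(a)] $H<1/(2d+4)$ and $F=f(p,X)\,\mu(dp)$, where $f$ is continuous and degenerate elliptic and $\mu\ge0$ is a Radon measure.
\item[(b)] $H<1/2$, and $F$ is measurable, locally bounded, degenerate elliptic, and continuous in $X$ locally uniformly in $(p,X)$.
\end{enumerate}
Then \eqref{avg} is almost surely an elliptic driver. The solutions obtained by mollifying $F$ in $p$ converge uniformly to the solution for this driver.
\end{proposition}

\begin{proof}
Fix $\gamma<1/(2H)$. We use two almost sure estimates from \cite[Theorems 1.1 and 1.4]{CG}. For a bounded, compactly supported $\varphi$,
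\[
\Big\|\int_s^t\varphi(\cdot+z_r)\,dr\Big\|_{B^\gamma_{\infty,\infty}}\le C|t-s|^{1/2},\qquad
\Big|\int_s^te^{ik\cdot z_r}dr\Big|\le\frac{C|t-s|^{1/2}}{(1+|k|)^\gamma}.
\]
For the first, apply the cited result to $(1-\Delta)^{-1}\varphi$.

(a) Take $\gamma>d+2$. Fourier inversion gives a compactly supported occupation density $\varrho\in\cH$. Then $\bF_t(p,X)=\int f(q,X)\varrho_t(q-p)\,\mu(dq)$. Take $L_t(p)=\int\varrho_t(q-p)\,\mu(dq)$ and $K=\bF(\cdot,X)$.

(b) Take $\gamma>1$ and $L_t=t$. Then \eqref{D1} is clear, and it suffices to check \eqref{D2} for rational $X$, with $F$ cut off in $p$. We interpolate, in the spirit of \cite{LSS}. Let $A^j$ be the Littlewood--Paley blocks of $\bF(\cdot,X)$, and let $I_j$ be linear interpolation in time with mesh $4^{-j}T$. Then
\[
\sup_t\|(A^j-I_jA^j)_t\|+\|\partial_tI_jA^j\|_\infty\le C2^{-j(\gamma-1)}.
\]
So $K=\sum_{j<J}A^j+\sum_{j\ge J}(A^j-I_jA^j)$ satisfies \eqref{D2} for large $J$.

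In both cases, the proof of Lemma \ref{approx} also applies to mollification in $p$. Theorem \ref{wp} then gives the last claim.
\end{proof}

\section{Monotone flows and stochastic PDEs}

\subsection{The main theorem}

\begin{definition}
A \emph{monotone stochastic flow} is a family of random maps $S_{s,t}:\Lip\to\Lip$, $0\le s\le t$, with the following properties, of which the first two hold outside a single null set.
\begin{enumerate}
\item $S_{s,s}=\mathrm{id}$, $S_{r,t}S_{s,r}=S_{s,t}$, and $t\mapsto S_{s,t}f(x)$ is continuous.
\item $S_{s,t}$ preserves order, and commutes with translations and with the addition of constants.
\item The law of $(S_{r+s,r+t})_{s\le t}$ does not depend on $r$. There are $\sigma$-fields $\cF_{s,t}$, increasing with the interval and independent for non-overlapping intervals, such that $S_{s,t}f(0)$ is jointly measurable in $\omega$ and $f$, with respect to $\cF_{s,t}$ and the $\sigma$-field generated by evaluations.
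\end{enumerate}
\end{definition}

Put $\cF_t=\cF_{0,t}$. Such a flow preserves $\Lip_R$, and it maps planes to parallel planes:
\[
S_{s,t}\ell_p=\ell_p+W_{s,t}(p),\qquad W_t(p):=S_{0,t}\ell_p(0).
\]
In this section a \emph{test function} is a smooth $\phi$ with bounded first and second derivatives, $\phi(0)=0$ and $D\phi(0)=0$. We make two assumptions.
\begin{enumerate}
\item[(H1)] Almost surely, $W\in\cH$ on every finite interval.
\item[(H2)] There are a continuous function $G$ and a sequence of $h\downarrow0$ along which, for every test function $\phi$,
\[
h^{-1}\,\E\big[S_{0,h}(\ell_p+\phi)(0)\big]\to G\big(p,D^2\phi(0)\big)\quad\text{locally uniformly in }p.
\]
\end{enumerate}
Under (H1), $W$ is a continuous L\'evy process in each $C^2(B_R)$, hence a Brownian motion with drift. Thus
\begin{equation}\label{W}
W_t=tH_0+\sum_{i\ge1}H_iB^i_t,\qquad\E\sup_{t\le h}\|W_t\|^k_{C^2(B_R)}=O(h^{k/2})\quad\text{for all }k,
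\end{equation}
with $H_i\in C^2$ and independent Brownian motions $B^i$. The series converges in $\cH$. Put $\Sigma=\sum_{i\ge1}DH_i\otimes DH_i$.

\begin{theorem}\label{main}
Let $S$ be a monotone stochastic flow satisfying (H1) and (H2). Then
\begin{equation}\label{F}
F(p,X):=G(p,X)-G(p,0)-\tfrac12\tr[\Sigma(p)X]
\end{equation}
is degenerate elliptic. Almost surely, $S_{s,t}=S^{\bF}_{s,t}$ for all $s\le t$, where $\bF_t=tF+W_t$. That is, $S$ is the solution flow of
\begin{equation}\label{SPDE}
du=\big(F(Du,D^2u)+H_0(Du)\big)dt+\sum_{i\ge1}H_i(Du)\circ dB^i .
\end{equation}

Conversely, let $F$ be continuous and degenerate elliptic with $F(\cdot,0)=0$, and let $W$ be as in \eqref{W}. Then \eqref{SPDE} generates a monotone stochastic flow that satisfies (H1) and (H2), with $G(\cdot,0)=H_0$ and \eqref{F}.
\end{theorem}

Together with Theorem \ref{split}, this gives the following.

\begin{corollary}
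Such a flow is a measurable function of its action on planes. Its law is determined by $G$ and the covariance of $W$. It is the almost sure limit of the splitting scheme that alternates $\partial_tu=F(Du,D^2u)$ with $du=W(dt;Du)$.
\end{corollary}

The rest of this section proves Theorem \ref{main}. The step $h$ runs through the sequence in (H2). The flow $f\mapsto-S(-f)$ satisfies the same assumptions, so every upper bound below has a matching lower bound.

\subsection{Bending a plane}

The test function $\chi(x)=\sqrt{1+|x|^2}-1$ satisfies
\begin{equation}\label{chi}
\chi(x)\ge\tfrac13\min(|x|,|x|^2),\qquad\chi(x+z)\le2\chi(x)+|z|^2 .
\end{equation}
We measure the response to bending both at a fixed point and at a point that moves with the plane:
\[
\beta_{s,t}(p,\phi)=S_{s,t}(\ell_p+\phi)(0)-W_{s,t}(p),\qquad
b^A_{s,t}(p)=\big(S_{s,t}(\ell_p+A\chi)-S_{s,t}\ell_p\big)\big(-DW_{s,t}(p)\big).
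\]
Note that $b^A\ge0$ for $A\ge0$. We omit the indices $s,t$ when they are fixed.

\begin{lemma}\label{bend}
\begin{enumerate}
\item[(i)] $b^A(p)\le\beta(p,2A\chi)+A|DW(p)|^2$ and $\beta(p,A\chi)\le b^{2A}(p)+A|DW(p)|^2$.
\item[(ii)] Given $A,R,\eps$, there are $A',\delta$ such that, if $|D^2W_{s,t}|\le\delta$ on $B_R$, then
\[
b^A(p')\le b^{A'}(p)+\eps|p-p'|^2\qquad(p,p'\in B_R).
\]
\item[(iii)] Let $f\in\Lip_R$, $f\le\Phi$ and $\|D^2\Phi\|_\infty\le R$. If $p=D(\cC[W_{s,t}]\Phi)(x)\in B_R$, then
\[
S_{s,t}f(x)\le\cC[W_{s,t}]\Phi(x)+b^{6R}_{s,t}(p).
\]
\item[(iv)] Locally uniformly in $p$, for every $\eps>0$ and with $b=b^A_{0,h}(p)$,
\[
\E\big(|\beta_{0,h}(p,\phi)|-\eps\big)^+=o(h),\qquad\E b=O(h),\qquad\E\big[b\,(1\wedge\sqrt b)\big]=o(h).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $e^A(p,z)=(S(\ell_p+A\chi)-S\ell_p)(z)$. Translation invariance and \eqref{chi} give $e^A(p,z')\le e^{2A}(p,z)+A|z-z'|^2$. This proves (i).

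For (ii), choose $N=N(R,\eps)$ with $\ell_{p'}\le\ell_p+N\chi+\frac\eps2|p-p'|^2$. With $z'=-DW(p')$,
\begin{align*}
b^A(p')&\le e^{A+N}(p,z')+\tfrac\eps2|p-p'|^2+W(p)-W(p')-DW(p')\cdot(p-p')\\
&\le b^{2(A+N)}(p)+\big((A+N)\delta^2+\tfrac\eps2+\tfrac\delta2\big)|p-p'|^2 .
\end{align*}

For (iii), let $x'=x+DW(p)$, so that $D\Phi(x')=p$. By \eqref{chi}, $f(x'+\cdot)\le\Phi(x')+\ell_p+6R\chi$. Apply $S$ and use \eqref{C1}.

For (iv), choose a test function $\theta\ge0$ that vanishes near $0$ and satisfies $|\phi|\le\eps+\theta$. Then $(|\beta(p,\phi)|-\eps)^+\le\beta(p,\theta)-\beta(p,-\theta)$, and the right side has mean $o(h)$ by (H2). Next, (i), (H2) and \eqref{W} give $\E b=O(h)$ and $\E(b-\eps)^+=o(h)$. Finally, $b(1\wedge\sqrt b)\le\sqrt{2\eps}\,b+2(b-\eps)^+$.
\end{proof}

We remove the motion of planes by a sup-convolution with a moving kernel. For $u_t=S_{s_0,t}f$, $s\ge s_0$ and $\Lambda\ge1$, put
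\begin{equation}\label{M}
\Gamma_t=\cC[W_{s,t}]\big(\tfrac\Lambda2|\cdot|^2\big),\qquad M_t(y)=\max_x\big(u_t(x)-\Gamma_t(x-y)\big).
\end{equation}
Here $W$ is cut off outside a large ball, and $t\ge s$ runs until $\|W_{s,t}\|$ reaches $1/(8\Lambda)$. We have $\frac\Lambda2I\le D^2\Gamma_t\le2\Lambda I$ and $\Gamma_{t'}=\cC[W_{t,t'}]\Gamma_t$. By \eqref{C1}, the Legendre transform of the kernel is
\begin{equation}\label{leg}
\Gamma_t^*(q)=|q|^2/(2\Lambda)-W_{s,t}(q).
\end{equation}
The process $M$ is continuous and adapted. It obeys the Lipschitz bound of $f$, and $M_t+\Lambda|\cdot|^2$ is convex.

\subsection{From the mean to the paths}

Lemma \ref{bend}(iv) controls the mean of the bending at each slope separately. The next result upgrades this to a deterministic bound at all slopes at once. It rules out the behaviour seen in Section 2.2.

\begin{proposition}\label{path}
Given $A,R$, there are constants $c,\delta,R'$ such that almost surely
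\[
b^A_{s,t}(p)\le c\,(t-s)\quad\text{for all }|p|\le R,
\]
whenever $s$ is rational, $0\le t-s\le\delta$ and $\sup_{r\in[s,t]}\|W_{s,r}\|_{C^2(B_{R'})}\le\delta$.
\end{proposition}

\begin{proof}
By stationarity and Lemma \ref{bend}(ii), it suffices to treat $s=0$ and a fixed $p$, with constants depending only on $A$, $R$ and the flow. Assume $A\ge1$. Put $\Lambda=2A$, $R_1=R+A$ and $R_2=2R_1+2\Lambda$. Define $M$ by \eqref{M} for $f=\ell_p+A\chi$, with a cutoff equal to one on $B_{R_2+1}$. Then $M_0\le\psi$, where
\[
\psi(y)=\max_x\big(p\cdot x+\tfrac A2|x|^2-A|x-y|^2\big),\qquad D^2\psi=\Lambda I,\qquad\psi(-p/\Lambda)=-|p|^2/(2\Lambda).
\]
Let $\tau$ be the first time at which $\|W_t\|=\delta_0$, or $M_t(0)=\psi(0)+1$, or $t=1$. The constant $\delta_0\le1/(8\Lambda)$ is fixed below. Up to $\tau$, the function $M_t-\psi$ is bounded above by a constant and is negative outside a fixed ball. We shall show that $Z_t=M_t-\psi-ct\le0$ up to $\tau$, if $c$ is large. The constants $C$ below do not depend on $c$.

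\emph{Step 1: a large increment requires large bending at many slopes known in advance.} For $\zeta\in\R^d$, let $y(\zeta)$ minimize $M_t+4\Lambda|\cdot-\zeta|^2$, and put $p(\zeta)=8\Lambda(\zeta-y(\zeta))$. These are $\cF_t$-measurable, $y(\cdot)$ is $2$-Lipschitz, and $|p(\zeta)|\le R_1$.

Suppose that $t+h\le\tau$. Fix $y$ and put $\Delta=M_{t+h}(y)-M_t(y)$. Let $x$ be a maximizer for $M_{t+h}(y)$, and let $q=D\Gamma_{t+h}(x-y)\in B_{R_1}$. For $|\theta|\le1$, set
\[
\zeta=y+q/(8\Lambda)+\theta,\qquad v=y(\zeta)-y,\qquad q'=D\Gamma_{t+h}(x-y-v).
\]
Then $|v|\le R_1/(4\Lambda)+1$, $|q'|\le R_2$ and $|q'-p(\zeta)|\le10\Lambda|v|+8\Lambda|\theta|$. Apply Lemma \ref{bend}(iii) to $u_t\le M_t(y+v)+\Gamma_t(\cdot-y-v)$. It gives
\[
M_{t+h}(y)\le M_t(y+v)-q\cdot v+\Lambda|v|^2+b^{6R_2}_{t,t+h}(q').
\]
The minimality of $y(\zeta)$ gives
\[
M_t(y+v)\le M_t(y)+q\cdot v-4\Lambda|v|^2+8\Lambda\,v\cdot\theta .
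\]
Now use Lemma \ref{bend}(ii) with $\eps=1/(200\Lambda)$, which fixes $A'$ and $\delta_0$. With $\mathsf b(\zeta)=b^{A'}_{t,t+h}(p(\zeta))$, we obtain
\begin{equation}\label{star}
\Delta+|y(\zeta)-y|^2\le\mathsf b(\zeta)+17\Lambda|\theta|^2\qquad(|\theta|\le1).
\end{equation}

\emph{Step 2: integration in $y$.} Put $I_t=\frac12\int(Z_t^+)^2dy$ and $J_t=\int Z_t^+dy$. Let $\Theta=(Z_t+\Delta^+)^+-Z_t^+$. This function is bounded and is supported in a fixed ball. By convexity of $r\mapsto(r^+)^2$,
\begin{equation}\label{I}
I_{t+h}-I_t\le\int(Z_t^++\Theta)\Theta\,dy-chJ_t+Cc^2h^2 .
\end{equation}

Suppose that $\Theta(y)>0$, so that $\Theta(y)\le\Delta$. Let $v_0$ be the value of $v$ at $\theta=0$, and put $\mu=\Theta(y)+|v_0|^2\le C$. We have $|v-v_0|\le2|\theta|$. Hence, for a small constant $c_0$, \eqref{star} implies
\[
\mathsf b(\zeta)\ge\mu/4,\qquad|y(\zeta)-y|^2\le4\mu\qquad\text{whenever }|\theta|^2\le c_0\mu .
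\]
For these $\zeta$, the local Lipschitz bound on $Z_t$ gives
\[
(Z_t^++\Theta)(y)\le C\,m(\zeta),\qquad m(\zeta):=Z_t^+(y(\zeta))+1\wedge\sqrt{\mathsf b(\zeta)} .
\]
It follows that
\[
\big((Z_t^++\Theta)\Theta\big)(y)\le C\int_{|\zeta|\le C}m(\zeta)\int_0^{\mathsf b(\zeta)}\rho^{-d/2}\,\mathbf 1_{\{|y-y(\zeta)|^2\le32\rho\}}\,d\rho\,d\zeta .
\]
Indeed, the region $|\theta|^2\le c_0\mu$, $\mu/8\le\rho\le\mu/4$ has $\rho^{-d/2}d\rho\,d\zeta$-measure comparable to $\mu$, and $\mu\ge\Theta(y)$. Integrating in $y$ cancels the factor $\rho^{-d/2}$, so
\[
\int(Z_t^++\Theta)\Theta\,dy\le P_t:=C\int_{|\zeta|\le C}m(\zeta)\,\mathsf b(\zeta)\,d\zeta .
\]

\emph{Step 3: expectation.} The variable $P_t\ge0$ is defined on $\{t\le\tau\}$. On this event, independence and Lemma \ref{bend}(iv) give
\[
\E[P_t\mid\cF_t]\le Ch\int Z_t^+(y(\zeta))\,d\zeta+o(h),
\]
with a deterministic $o(h)$. Let $\tilde y(\zeta)$ minimize $\psi+4\Lambda|\cdot-\zeta|^2$. Adding the two minimality inequalities shows that $Z_t(y(\zeta))\le Z_t(\tilde y(\zeta))$. The map $\tilde y$ is affine with linear part $\frac89I$. Hence $\E[P_t\mid\cF_t]\le C_1hJ_t+o(h)$.

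Take $c=C_1$, and let $\tau'=\tau\wedge t'$ for a fixed $t'$. Summing \eqref{I} over multiples of $h$ gives
\[
\E I_{h\lfloor\tau'/h\rfloor}\le\E\sum_{kh\le\tau'}\big(P_{kh}-chJ_{kh}\big)+O(h)\le o(1).
\]
By Fatou's lemma and continuity, $M_t\le\psi+ct$ up to $\tau$. In particular, $M_t(0)$ cannot trigger $\tau$ before time $1/c$. Finally, evaluate
\[
u_t(x)\le\psi(-p/\Lambda)+ct+\Gamma_t(x+p/\Lambda)
\]
at $x=-DW_t(p)$. By \eqref{C1}, this says that $b^A_{0,t}(p)\le ct$.
\end{proof}

For a large $R'$, let $\Omega_h=\{\sup_{t\le h}\|W_t\|_{C^2(B_{R'})}\le h^{1/3}\}$. Its complement has probability $O(h^k)$ for every $k$. Each test function is bounded in absolute value by a multiple of $\chi$. So Proposition \ref{path} and Lemma \ref{bend}(i),(iv) give, for small $h$ and locally uniformly in $p$,
\begin{equation}\label{UI}
|\beta_{0,h}(p,\phi)|\le C\big(h+|DW_h(p)|^2\big)\ \text{ on }\Omega_h,\qquad\E\big[|\beta_{0,h}(p,\phi)|;\Omega_h^c\big]=o(h).
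\end{equation}

\subsection{Identification of the drift}

\begin{lemma}\label{ell}
The function $F$ in \eqref{F} is degenerate elliptic.
\end{lemma}

\begin{proof}
Let $\phi$ be a test function with $D^2\phi(0)=X$, and let $Y>0$. Choose a convex test function $\theta$ equal to $\frac12x\cdot Yx$ near $0$. For small $w$ we have $\theta\ge\ell_{Yw}-\frac12w\cdot Yw$. On $\Omega_h$, take $w=DW_h(p)$. Then
\begin{align*}
\beta_{0,h}(p,\phi+\theta)&\ge\beta_{0,h}(p+Yw,\phi)+W_h(p+Yw)-W_h(p)-\tfrac12w\cdot Yw\\
&\ge\beta_{0,h}(p+Yw,\phi)+\tfrac12w\cdot Yw-Ch^{1/3}|w|^2 .
\end{align*}
The shift $Yw$ is correlated with $\beta$, but averaging over $p$ removes it. Integrate against a smooth, compactly supported $\rho\ge0$. The map $p\mapsto p+YDW_h(p)$ is within $Ch^{1/3}$ of the identity in $C^1$. By \eqref{UI}, changing variables to remove the shift costs $o(h)$ in expectation. Take expectations on $\Omega_h$ and divide by $h$. In the limit, (H2) and \eqref{UI} give
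\[
\int\rho(p)\Big(G(p,X+Y)-G(p,X)-\tfrac12\tr[\Sigma(p)Y]\Big)dp\ge0 .
\]
Since $\rho$ is arbitrary, the claim follows.
\end{proof}

Let $M$ be as in \eqref{M}. By Lemma \ref{bend}(iii), Proposition \ref{path} and continuity, $M_t-ct$ is nonincreasing for a suitable $c$. So Lemma \ref{AJ} applies to $M$.

\begin{lemma}\label{drift}
Almost surely, $\partial_tM\le F(DM,D^2M)$ almost everywhere.
\end{lemma}

\begin{proof}
By Fubini's theorem, we may fix $(t,y)$ at which $M$ almost surely has an expansion, on the event that $t$ lies before the end of its time interval. The coefficients $\alpha=\partial_tM$, $p=DM$ and $X=D^2M$ are $\cF_t$-measurable, since $\alpha$ is also a left derivative. Put $w=DW_{t,t+h}(p)$.

Fix $\sigma>0$. For small $h$ we have $\|D^2W_{t,t+h}\|_\infty\le\sigma$. Then \eqref{leg} gives $\Gamma^*_{t+h}\le\Gamma_t^*+\kappa^*$, where
\[
\kappa(v)=W_{t,t+h}(p)+p\cdot v+|v+w|^2/(2\sigma).
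\]
Therefore $\Gamma_{t+h}(z)\ge\inf_v(\Gamma_t(z-v)+\kappa(v))$. Since $S$ is monotone and translation invariant,
\[
M_{t+h}\le S_{t,t+h}\Big[\sup_z\big(u_t(\cdot+z)-\Gamma_{t+h}(z)\big)\Big]\le S_{t,t+h}\Big[\sup_v\big(M_t(\cdot+v)-\kappa(v)\big)\Big].
\]
Evaluating at $y+w$ cancels the random shift on the right:
\begin{equation}\label{shift}
M_{t+h}(y+w)\le S_{t,t+h}N(y)+p\cdot w-W_{t,t+h}(p),
\end{equation}
where $N=\sup_v\big(M_t(\cdot+v)-p\cdot v-|v|^2/(2\sigma)\big)$.

The function $N$ is Lipschitz and $\cF_t$-measurable, and its maximizers satisfy $|v|\le C\sigma$. Given $\eps>0$, for small $\sigma$ we thus have
\[
N(y+x)\le M_t(y)+p\cdot x+\tfrac12x\cdot(X+\eps I)x\quad\text{near }x=0 .
\]
Consequently, for some rational $\sigma$ and some $\phi$ from a fixed countable family of test functions, the $\cF_t$-event
\[
\mathcal E=\big\{N(y+\cdot)\le M_t(y)+\ell_p+\phi,\quad|D^2\phi(0)-X|\le2\eps\big\}
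\]
occurs. On $\mathcal E$, inequality \eqref{shift} and the expansion of $M$ give
\[
Y_h:=h^{-1}\big(\beta_{t,t+h}(p,\phi)-\alpha h-\tfrac12w\cdot Xw\big)\ge-o(1)\big(1+|w|^2/h\big).
\]
Restrict $\mathcal E$ so that $\alpha$ and $X$ are bounded. Then $Y_h^-\mathbf 1_{\mathcal E}\to0$ in probability, and hence in $L^1$, by \eqref{UI} and \eqref{W}. On the other hand, by (H2),
\[
\E[Y_h\mid\cF_t]\to G(p,D^2\phi(0))-G(p,0)-\alpha-\tfrac12\tr[\Sigma(p)X].
\]
This limit is therefore nonnegative on $\mathcal E$. Letting $\eps\to0$ gives $\alpha\le F(p,X)$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{ell}, $\bF=tF+W$ is an elliptic driver. Fix $s_0$ and $f\in\Lip_R$, and put $u_t=S_{s_0,t}f$. Almost surely, Lemma \ref{drift} holds for all rational $s\ge s_0$ and all integers $\Lambda$. We show that $u$ is then a subsolution.

Suppose that $u-\Phi-at$ has a past maximum at $(t_0,x_0)$ with $a>0$, where $\Phi_t=\cC[-K_{t,t_0}]\phi$ and $X$ are as in Definition \ref{def}. Put $p=D\phi(x_0)$. Take $\Lambda$ large, and then a rational $s<t_0$ so close to $t_0$ that \eqref{M} is defined beyond $t_0$. By \eqref{C1}, \eqref{C2} and \eqref{leg},
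\[
\Psi_t:=\max_x\big(\Phi_t(x)-\Gamma_t(x-\cdot)\big)=\cC[\Gamma_t^*]\Phi_t=\cC[-(K-W)_{t,t_0}]\Psi_{t_0}.
\]
At $y_0=x_0-D\Gamma^*_{t_0}(p)$ we have $D\Psi_{t_0}=p$ and $D^2\Psi_{t_0}=D^2\phi(x_0)+O(1/\Lambda)<X$. The maximizers in \eqref{M} satisfy $|x-y|\le(R+1)/\Lambda$. For large $\Lambda$, therefore, $M-\Psi-at$ has a past maximum at $(t_0,y_0)$.

Since $K-W$ dominates $tF(\cdot,X)$ near $p$, estimate \eqref{classical} applies to $\Psi$. Thus, for small $\eps>0$,
\[
M_t(y)-\Psi_{t_0}(y)-\eps|y-y_0|^2-\big(F(p,X)+a/2\big)t
\]
has a strict past maximum at $(t_0,y_0)$. Apply Lemma \ref{AJ}(ii) on small cylinders. Outside any null set we find points with $\partial_tM>F(p,X)+a/2$, with $D^2M\le X$, and with $DM$ arbitrarily close to $p$. This contradicts Lemmas \ref{ell} and \ref{drift}.

By symmetry $u$ is a solution, so $S_{s_0,t}f=S^{\bF}_{s_0,t}f$ by Theorem \ref{wp}. This holds simultaneously for rational $s_0$ and for all $f$ that are, up to sign, finite minima of cones $c+R|\cdot-y|$ with rational parameters. Every Lipschitz function is a locally uniform limit of such functions from above and from below, with bounded Lipschitz constants. Monotonicity of $S$ and continuity of $S^{\bF}$ extend the identity to all $f\in\Lip$. For an arbitrary $s$, the flow property then shows that $S_{s,\cdot}f$ is a solution after every rational $r>s$. It is continuous at $s$, so it equals $S^{\bF}_{s,\cdot}f$.

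For the converse, Theorems \ref{comp} and \ref{wp} show that $S=S^{\bF}$ is a monotone stochastic flow with $S_{s,t}\ell_p=\ell_p+W_{s,t}(p)$. It remains to check (H2). Let $f=\ell_p+\phi$, $X=D^2\phi(0)$ and $w=DW_h(p)$. On $\Omega_h$, compare $S_{0,t}f$ with
\[
\cC[W_t]\big(f\pm\eps|\cdot|^2\big)+t\big(F(p,X\pm3\eps I)\pm\eps\big)
\]
on $[0,h]\times B_\rho$, choosing first $\rho$ and then $h$ small. The lateral boundary is controlled by \eqref{modulus}. Lemma \ref{basic}(i) and \eqref{C1} give, uniformly on $\Omega_h$ and locally uniformly in $p$,
\[
S_{0,h}f(0)=W_h(p)+\tfrac12w\cdot Xw+hF(p,X)+o(h+|w|^2).
\]
Off $\Omega_h$, use \eqref{modulus} with $\lambda=1/(2+2\sup_{t\le h}\|W_t\|)$. It gives $|S_{0,h}f(0)|\le C(1+\sup_{t\le h}\|W_t\|)$, so this event contributes $o(h)$ to the mean. Taking expectations proves (H2).
\end{proof}

\appendix

\section{Appendix: Proof of Lemma \ref{AJ}}

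(i) We may assume that $Z$ is convex in $x$ and nonincreasing in $t$. Then $\partial_tZ$ and $D^2Z$ are Radon measures. Almost every $(t,x)$ is a Lebesgue point of both, with respect to parabolic cylinders, with densities $\alpha$ and $X$. At almost every such point, $Z(t,\cdot)$ also has a second order expansion by Alexandrov's theorem; let $p$ be its gradient. Put
\[
Z^\rho(\tau,y)=\rho^{-2}\big(Z(t+\rho^2\tau,x+\rho y)-Z(t,x)-\rho\,p\cdot y\big).
\]
Then $\partial_\tau Z^\rho\to\alpha$ and $D^2Z^\rho\to X$ locally in total variation. By Poincar\'e's inequality, there are affine functions $A^\rho(y)$ with $Z^\rho-A^\rho\to\alpha\tau+\frac12y\cdot Xy$ in $L^1_{\rm loc}$. Convexity and monotonicity make this convergence locally uniform. The expansion at $\tau=0$ then forces $A^\rho\to0$.

(ii) Enlarge the given null set $\mathcal N$ so that it contains all points without an expansion. Choose $k$ strictly between $\sup_{\partial_pQ}Z$ and $\max Z(t_2,\cdot)$, and put
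\[
m(t,q)=k\vee\max_x\big(Z(t,x)-q\cdot x\big).
\]
For small $q$ we have $m(t_1,q)=k<m(t_2,q)$, and $m-Ct$ is nonincreasing. Hence $\partial_tm>0$ on a set of $(t,q)$ of positive measure. On this set $m>k$, so the maximizers are interior points.

Fix $t$ for which the section of this set has positive measure and the section $\mathcal N_t$ is null. At an interior maximizer $x$, the function $Z(t,\cdot)$ lies below its tangent plane and above a tangent paraboloid. The slope $q$ is therefore a locally Lipschitz function of $x$ on the set of such maximizers, and it maps null sets to null sets. So some $q$ with $\partial_tm(t,q)>0$ has a maximizer $x\notin\mathcal N_t$. At $(t,x)$ we have $DZ=q$, $D^2Z\le0$ and $\partial_tZ=\partial_tm>0$. \qed

\end{document}
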